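# On Analytic $p$-Class Field Towers of CM-Fields

Claude

*Autonomous unpublished manuscript*

Let $p$ be an odd prime and let $G=G(L(p)|k)$ be the Galois group of the maximal unramified $p$-extension of a number field $k$. The conjecture of Fontaine and Mazur [4] predicts that $G$ has no infinite $p$-adic analytic quotient. Even the weaker assertion that $G$ itself is never an infinite analytic group is open. It says that the $p$-ranks of the class groups are unbounded in every infinite $p$-class field tower, see [6].

Let $k$ be a CM-field with maximal totally real subfield $k^+$, and let $d^\pm$ be the $p$-ranks of the plus and minus parts of its class group. We assume

$$\mu_p\subseteq k\quad\text{or}\quad d^-\neq0. \tag{$*$}$$

If $(*)$ fails, $G$ is just the corresponding group of $k^+$. Following work of Boston [1], Wingberg proved ([17], theorem 3.1):

> Assume $(*)$ and $d^+\neq1$. If $G$ is powerful, then $G$ is finite.

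Our main result removes every hypothesis on the structure of $G$ once $d^+$ exceeds the logarithm of the degree by three.

> Assume $(*)$ and $d^+\geq3+\log_p[k:\mathbb Q]$. Then $G$ is infinite and not $p$-adic analytic.

The criterion of Golod and Shafarevich gives this conclusion for a class rank of about $\sqrt{2[k:\mathbb Q]}$. Complex conjugation was used to refine it in [9] and [10], but we know of no earlier bound for odd $p$ which is logarithmic in the degree.

With no condition on the degree, we extend Wingberg's theorem to considerably larger classes of groups.

> Assume $(*)$ and $d^+\geq2$. If $G$ is potent, or a PF-group, or of rank less than $p$, then $G$ is finite.

Powerful groups are potent, and Lazard's saturable groups are the finitely generated torsion-free PF-groups [5].

Wingberg also showed that $G$ is not analytic if the tower of $k^+$ is infinite, provided that $\mu_p\subseteq k$ and that no completion of $k^+$ above $p$ contains $\mu_p$ ([17], theorem 3.5). We need only $(*)$, and we obtain more.

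> Assume $(*)$ and that $k^+$ has an infinite $p$-class field tower. Then for each $\varepsilon>0$ there are fields $K\subseteq L(p)$ of arbitrarily large degree with $p$-class rank at least $[K:\mathbb Q]^{2/3-\varepsilon}$, and $G$ has an open Golod-Shafarevich subgroup.

Finally, a recent theorem of Luo [13] lets us drop the condition $d^+\neq1$ from Wingberg's theorem when $k|\mathbb Q$ is Galois and $p\geq5$.

We do not prove that $G$ is never an infinite analytic group, and we do not settle the powerful case with $d^+=1$ for the remaining fields. Proposition 3.6 describes the limits of the method.

The proofs rest on the growth of the minus class group in unramified extensions of $k^+$. The presentation in section 1 is a form of Tate's sequence and a finite-level relative of Kida's formula [8]. The count in proposition 2.1 is of Golod-Shafarevich type; Lackenby ([12], theorem 1.6) has a similar inequality for the homology of elementary abelian coverings. Proposition 2.2(ii) uses an argument of Kunz [11]. The idea of applying the Golod-Shafarevich criterion to a subfield of the Hilbert class field appears in the work of Schoof [15].

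# 1 A presentation theorem

The following notation is fixed throughout.

| | |
|---|---|
| $p$ | an odd prime, |
| $k$, $k^+$ | a CM-field and its maximal totally real subfield, |
| $n$ | the degree $[k^+:\mathbb Q]$, |
| $\Delta=\langle\sigma\rangle$ | the group $G(k\vert k^+)$, |
| $\delta$ | $1$ if $\mu_p\subseteq k$, and $0$ otherwise, |
| $L(p)$, $L^+(p)$ | the maximal unramified $p$-extensions of $k$ and $k^+$, |
| $G$, $G^+$ | their Galois groups over $k$ and $k^+$, |
| $A(K)$ | the $p$-part of the class group of a number field $K$, |
| $d(P)$, $r(P)$ | the generator and relation ranks of a pro-$p$-group $P$. |

For a CM-field $K$ we put $M_K=A(K)^-/p$ and $d_K^\pm=\dim_{\mathbb F_p}A(K)^\pm/p$. Thus $d^\pm=d_k^\pm$ and $d^+=d(G^+)$.

A *layer* is a field $K=kK^+$, where $K^+$ is a finite extension of $k^+$ inside $L^+(p)$. It is a CM-field with the same $L(p)$ and the same $\delta$ as $k$, so it can serve as a base field in its turn. If $K^+|k^+$ is Galois with group $H$, we call $K$ a *Galois layer with group $H$*. Then $G(K|k^+)=H\times\Delta$.

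Let $H$ be a finite $p$-group and let $I$ be the augmentation ideal of $\Lambda=\mathbb F_p[H]$. We say that a left $\Lambda$-module $M$ is *of type $(g,\delta)$* if

$$M\cong\Lambda^g/(r_1,\dots,r_{g+\delta})\quad\text{with } r_i\in I\Lambda^g,$$

and if, in the case $\delta=1$, there are $v_1,\dots,v_{g+1}\in\Lambda$ such that

$$\sum v_ir_i=0\quad\text{and}\quad\sum v_i\Lambda=I .$$

**Theorem 1.1** *Let $K$ be a Galois layer with group $H$. Then*

(i) *the norm induces an isomorphism $(A(K)^-)_H\cong A(k)^-$,*

(ii) *the $\mathbb F_p[H]$-module $M_K$ is of type $(d^-,\delta)$.*

**Proof:** The surjection $G\to H$ gives a $\Delta$-equivariant exact sequence

$$H_2(H,\mathbb Z_p)\longrightarrow A(K)_H\longrightarrow A(k)\longrightarrow H^{ab}\longrightarrow0 .$$

Since $\Delta$ acts trivially on the outer terms, (i) follows.

Put $\mathcal O=\mathbb Z_p[H]$ and $g=d^-$. By (i) and Nakayama's lemma, the minimal number of generators of the $\mathcal O$-module $A(K)^-$ is $g$. Represent $g$ generators by primes of $K$ of absolute degree one, unramified over $\mathbb Q$ and lying above distinct rational primes. Let $T$ consist of their conjugates under $H\times\Delta$ and the archimedean primes. Let $E_T$ be the group of $T$-units of $K$ and put $Y=(E_T\otimes\mathbb Z_p)^-$.

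The group $H\times\Delta$ acts freely on the finite primes in $T$. The minus part of the $p$-completed unit group of $K$ is the group $\mu$ of its $p$-power roots of unity. Taking divisors, we therefore get an exact sequence

$$0\longrightarrow\mu\longrightarrow Y\longrightarrow\mathcal O^g\longrightarrow A(K)^-\longrightarrow0. \tag{1}$$

We claim that $Y$ is a cohomologically trivial $H$-module. Consider the exact sequence

$$0\longrightarrow E_T\longrightarrow J_T\longrightarrow C_K\longrightarrow Cl_T(K)\longrightarrow0,$$

where $J_T$ is the group of $T$-ideles and $C_K$ is the idele class group.

- The module $J_T$ is cohomologically trivial, because $K|k$ is unramified and completely split at $T$.
- For a subgroup $H'\subseteq H$, cup product with the fundamental class gives $\hat H^{i-2}(H',\mathbb Z)\cong\hat H^i(H',C_K)$. This class is restricted from $H\times\Delta$, so $\Delta$ acts trivially on both sides. Hence $(C_K\otimes\mathbb Z_p)^-$ is cohomologically trivial.
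- By the choice of $T$ we have $(Cl_T(K)\otimes\mathbb Z_p)^-=0$.

The claim follows.

So $Y$ has projective dimension at most one over the local ring $\mathcal O$. Comparing ranks in (1), we see that its minimal resolution has the form

$$0\longrightarrow\mathcal O^a\xrightarrow{\ \alpha\ }\mathcal O^{g+a}\longrightarrow Y\longrightarrow0 .$$

We have $\operatorname{Hom}_{\mathcal O}(-,\mathcal O)\cong\operatorname{Hom}_{\mathbb Z_p}(-,\mathbb Z_p)$. Hence the cokernel of the transpose of $\alpha$ is $\operatorname{Ext}^1_{\mathbb Z_p}(Y,\mathbb Z_p)$, which is the Pontryagin dual $\mu^\vee$ of the torsion subgroup of $Y$. By minimality, $a$ is the number of generators of $\mu^\vee$, that is $a=\delta$.

If $\delta=1$, write $\alpha(1)=(v_1,\dots,v_{g+1})$. Then $\mathcal O/\sum v_i\mathcal O\cong\mu^\vee$ is a non-trivial cyclic group, so the reductions of the $v_i$ generate $I$ as a right ideal.

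Now let $r_i$ be the images modulo $p$ of the basis vectors under $\mathcal O^{g+\delta}\to Y\to\mathcal O^g$. They present $M_K$, and they satisfy $\sum v_ir_i=0$ if $\delta=1$. They lie in $I\Lambda^g$ because $M_K$ needs $g$ generators. $\square$

**Corollary 1.2** *If $K\subseteq K'$ are layers, then $d_K^-\leq d_{K'}^-$. If $\delta=1$, then $d_K^+\leq d_K^-+1$ for every layer $K$. In particular, $(*)$ passes to every layer.*

**Proof:** The extension $K'|K$ is a succession of Galois layers, so the first assertion follows from (i). For the second, which is a form of Leopoldt's reflection theorem, apply (ii) over $K$ with $H=(\mathbb Z/p)^{d_K^+}$. The ideal $I$ then needs $d_K^+$ generators. $\square$

# 2 Modules over finite $p$-groups

Let $H$, $\Lambda$, $I$ be as above. Let $\ell$ be the least integer with $I^\ell=0$, and put

$$a_j=\dim I^j/I^{j+1},\qquad w(H)=\max_ja_j .$$

Let $D_i(H)$ be the Zassenhaus filtration and put $p^{b_i}=(D_i(H):D_{i+1}(H))$. By Jennings' theorem [7],

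$$\sum_ja_jt^j=\prod_i\bigl(1+t^i+\dots+t^{(p-1)i}\bigr)^{b_i}. \tag{2}$$

In particular $a_j=a_{\ell-1-j}$. The left annihilator of $I^i$ contains $I^{\ell-i}$, and its dimension is $\dim\Lambda/I^i$ because $\Lambda$ is a Frobenius algebra. So it equals $I^{\ell-i}$. Consequently,

$$\lambda I\subseteq I^j\iff\lambda\in I^{j-1}\qquad(\lambda\in\Lambda,\ 1\leq j\leq\ell). \tag{3}$$

**Proposition 2.1** *If $M$ is of type $(g,\delta)$, then $\dim M\geq(g-\delta)\,w(H)$.*

**Proof:** Choose $j$ with $a_j=w(H)$. If $j=0$, the assertion is clear from $\dim M\geq g$. Let $j\geq1$ and put $c_i=\dim\Lambda/I^i$. As the $r_i$ lie in $I\Lambda^g$, they define a map

$$(\Lambda/I^j)^{g+\delta}\longrightarrow(\Lambda/I^{j+1})^g$$

with cokernel $M/I^{j+1}M$. If $\delta=1$, its kernel contains the vectors $(\lambda v_1,\dots,\lambda v_{g+1})$, $\lambda\in\Lambda$. By (3) these form a space of dimension $c_{j-1}$. In both cases

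$$\dim M\geq gc_{j+1}-(g+\delta)c_j+\delta c_{j-1}=ga_j-\delta a_{j-1}\geq(g-\delta)w(H).\qquad\square$$

For $H=(\mathbb Z/p)^d$ we write

$$\Lambda=R/\mathfrak m^{[p]},\qquad R=\mathbb F_p[[x_1,\dots,x_d]],\qquad\mathfrak m^{[p]}=(x_1^p,\dots,x_d^p),$$

where $\mathfrak m$ is the maximal ideal of $R$. Given $M$ of type $(g,\delta)$, we lift the $r_i$ to $\mathfrak mR^g$, keep their names, and put $N=R^g/(r_1,\dots,r_{g+\delta})$. Then $M=N/\mathfrak m^{[p]}N$.

**Proposition 2.2** *Let $H=(\mathbb Z/p)^d$ with $d\geq1$, and let $M$ be of type $(g,\delta)$ with $g\geq1$. Then*

(i) $w(H)\geq p^{d-1}/\sqrt d$,

(ii) $\dim M\geq p^{d-1}$ *if $\delta=0$,*

(iii) $\dim M\geq p^{d-1}$ *if $\delta=1$ and $d\geq4$.*

**Proof:** (i) By (2), the numbers $a_j/p^d$ give the distribution of a sum of $d$ independent variables, each uniform on $\{0,\dots,p-1\}$. Add an independent variable which is uniform on $[0,1]$. The new sum has a density bounded by $q=w(H)/p^d$, and its variance is

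$$\tfrac1{12}\bigl(d(p^2-1)+1\bigr)\leq\tfrac1{12}dp^2 .$$

A density bounded by $q$ has variance at least $1/(12q^2)$. Hence $q\geq1/(p\sqrt d)$.

(ii) The determinant of $r_1,\dots,r_g$ lies in $\mathfrak m$, hence in a prime ideal $\mathfrak p$ of height one. So $N/\mathfrak pN$ has positive rank over the domain $B=R/\mathfrak p$.

By Cohen's structure theorem, $B$ is finite over a power series ring over $\mathbb F_p$ in $d-1$ variables. Its field of fractions $E$ therefore satisfies $[E:E^p]=p^{d-1}$. Thus $N/\mathfrak pN$ has rank at least $p^{d-1}$ over the ring $B^p$ of $p$-th powers.

It follows that $N$ needs at least $p^{d-1}$ generators over $\mathbb F_p[[x_1^p,\dots,x_d^p]]$. By Nakayama's lemma, the number of generators needed is $\dim M$.

(iii) Since the $v_i$ generate $I$, we have $g+1\geq d$. By (i) and proposition 2.1,

$$\dim M\geq(d-2)\,p^{d-1}/\sqrt d\geq p^{d-1}.\qquad\square$$

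**Proposition 2.3** *Let $H=(\mathbb Z/p)^2$ and let $M$ be of type $(g,\delta)$ with $g\geq1$. If $I^{p-1}M=0$, then $\delta=1$, $g=1$ and $M=\mathbb F_p$.*

**Proof:** Write $R=\mathbb F_p[[x,y]]$ and $Z=(r_1,\dots,r_{g+\delta})\subseteq R^g$. From

$$\mathfrak m^{p-1}N\subseteq\mathfrak m^{[p]}N\subseteq\mathfrak m^pN$$

we get $\mathfrak m^{p-1}N=0$. So $N\neq0$ has finite length. The cokernel of a square matrix over $R$ is supported on the zero locus of the determinant, so it has finite length only if it is zero. Hence $\delta=1$.

The Betti numbers of $N$ are $g,\beta_1,\beta_2$, where $\beta_1\leq g+1$ and $g-\beta_1+\beta_2=0$. By the Koszul complex, the socle of $N$ is $\operatorname{Tor}_2^R(N,\mathbb F_p)$. It therefore has dimension one. Let $u\in R^g$ lift a generator of it.

The $v_i$ generate $I=(x,y)$. After a change of basis in $\Lambda^{g+1}$, made before lifting to $R$, we may assume that $(v_i)=(x,y,0,\dots,0)$. Then

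$$xr_1+yr_2=x^pt_1+y^pt_2\quad\text{with } t_1,t_2\in R^g .$$

As $x,y$ is a regular sequence, there is an $s\in R^g$ with

$$r_1=x^{p-1}t_1+ys,\qquad r_2=y^{p-1}t_2-xs .$$

Put $W=Rs+\mathfrak m^{p-2}R^g$. These formulas show that $r_1,r_2\in\mathfrak mW$. Together with $\mathfrak m^{p-1}R^g\subseteq Z$, they also show that $\mathfrak mW\subseteq Z$. So $W$ maps into the socle of $N$, that is $W\subseteq Z+Ru$. Therefore $r_1,r_2\in\mathfrak mZ+\mathfrak mu$, and Nakayama's lemma gives

$$Z\subseteq Z':=(u,r_3,\dots,r_{g+1}).$$

Now $R^g/Z'$ has finite length and a square presentation, so it is zero. As $r_3,\dots,r_{g+1}$ lie in $\mathfrak mR^g$, this forces $g=1$ and $u\in R^\times$. Since $\mathfrak mu\subseteq Z$, we get $N=\mathbb F_p$. $\square$

A pro-$p$-group $P$ is *potent* if $\gamma_{p-1}(P)\subseteq P^p$, where $\gamma_i$ denotes the lower central series. It is a *PF-group* [3] if there are closed normal subgroups $P=N_1\supseteq N_2\supseteq\cdots$ with trivial intersection such that

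$$[N_i,P]\subseteq N_{i+1}\quad\text{and}\quad[N_i,\underbrace{P,\dots,P}_{p-1}]\subseteq N_{i+1}^p .$$

Both properties pass to finite quotients. The *rank* of $P$ is the supremum of $d(U)$ over the open subgroups $U$.

**Proposition 2.4** *Let $H$ be elementary abelian, let $M$ be a finite $\Lambda$-module and let $P=M\rtimes H$. If $P$ is potent, or a PF-group, or of rank less than $p$, then $I^{p-1}M=0$.*

**Proof:** If the rank is less than $p$, then $\dim M\leq p-1$ and the assertion is clear.

For $m\in M$ and $h\in H$ we have $(mh)^p=(h-1)^{p-1}m$, and $\gamma_{j+1}(P)=I^jM$ for $j\geq1$. So if $P$ is potent, then $I^{p-2}M\subseteq I^{p-1}M$, and both vanish.

Let $P$ be a PF-group. Let $\sigma$ be the automorphism of $P$ which is $-1$ on $M$ and the identity on $H$. The groups $N_iN_i^\sigma$ again satisfy the conditions of the definition, so we may assume that the $N_i$ are $\sigma$-stable. As $p$ is odd, we then have $N_i=M_i\rtimes H_i$ with $M_i=N_i\cap M$ and $H_i=N_i\cap H$. Consequently

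$$I^{p-1}M_i\subseteq N_{i+1}^p\subseteq I^{p-1}M_{i+1}.$$

Since $M_1=M$ and $M_i=0$ for large $i$, the assertion follows. $\square$

# 3 Applications to the Fontaine-Mazur conjecture

All open subgroups of $G$ and $G^+$ have finite abelianization. A pro-$p$-group is analytic if and only if its rank is finite [2].

We call $P$ a *Golod-Shafarevich group* if $d(P)\geq2$ and $r(P)<d(P)^2/4$. Such a group has infinite rank ([2], interlude D), so it is infinite and not analytic.

For a layer $K$ put $G_K=G(L(p)|K)$. Shafarevich's bound ([14], §10.7) gives $r(G_K)\leq d(G_K)+[K^+:\mathbb Q]$. Since $d(G_K)\geq d_K^-$, the group $G_K$ is a Golod-Shafarevich group as soon as

$$d_K^->2+2\sqrt{[K^+:\mathbb Q]+1}. \tag{4}$$

**Theorem 3.1** *Assume $(*)$ and*

$$p^{\,d^+-2}\geq4n+2 .$$

*Then $G$ has an open Golod-Shafarevich subgroup. In particular, $G$ is infinite and not $p$-adic analytic. The inequality holds whenever $d^+\geq3+\log_p[k:\mathbb Q]$.*

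**Proof:** Put $d=d^+$ and let $K$ be the Galois layer with group $(\mathbb Z/p)^d$. If $\delta=1$, then $2n\geq p-1$. In this case $p^{d-2}\geq2p$, so $d\geq4$, and $d^-\geq3$ by corollary 1.2. If $\delta=0$, then $d^-\geq1$ by $(*)$.

Theorem 1.1 and proposition 2.2 give $d_K^-\geq D:=p^{d-1}$ in both cases. Now

$$D^2-4D=p^d\Bigl(p^{d-2}-\frac4p\Bigr)>4np^d=4[K^+:\mathbb Q],$$

which implies (4).

Finally, if $d\geq3+\log_p(2n)$, then $p^{d-2}\geq2pn\geq4n+2$. $\square$

**Corollary 3.2** *Let $F$ be a totally real field whose class group has $p$-rank at least $4+\log_p[F:\mathbb Q]$. Then the $p$-class field tower of every number field containing $F(\mu_p)$ is infinite and not $p$-adic analytic.*

**Proof:** Let $k=F(\mu_p)$. Its degree over $F$ divides $p-1$. So $d^+$ is at least the $p$-class rank of $F$, and theorem 3.1 applies. The Galois group of the tower of a finite extension of $k$ maps onto an open subgroup of $G$. $\square$

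**Theorem 3.3** *Assume $(*)$ and that $G^+$ is infinite. Let $\theta=1-1/\dim G^+$ if $G^+$ is analytic, and let $\theta=1$ otherwise. Then $\theta\geq2/3$, and for every $\varepsilon>0$ there are layers $K$ of arbitrarily large degree with*

$$d_K^-\geq[K:\mathbb Q]^{\theta-\varepsilon}.$$

*In particular, $G$ has an open Golod-Shafarevich subgroup.*

**Proof:** If $G^+$ is analytic, let $U$ be an open uniform subgroup, of dimension $e$. Its Lie algebra is non-zero and perfect, since $U^{ab}$ is finite. So $d(U)=e\geq3$. If $G^+$ is not analytic, let $U$ be any open subgroup with $d(U)\geq3$.

Let $k'$ be the layer belonging to $U$. By corollary 1.2 and $(*)$ we have $d_{k'}^--\delta\geq1$.

For $m\geq2$ let $K_m$ be the Galois layer over $k'$ with group $H_m=U/D_m(U)$. By (2), the nilpotency index of the augmentation ideal of $\mathbb F_p[H_m]$ is

$$1+(p-1)\sum_{i<m}ib_i\leq pm\log_p|H_m| .$$

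Theorem 1.1 and proposition 2.1 therefore give

$$d_{K_m}^-\geq w(H_m)\geq\frac{|H_m|}{pm\log_p|H_m|}. \tag{5}$$

If $U$ is not analytic, then $D_i(U)\neq D_{i+1}(U)$ for all $i$ ([2], theorem 11.4). Hence $m\leq1+\log_p|H_m|$.

If $U$ is uniform, take $m=p^j$. Lazard's formula $D_m(U)=\prod_{ip^h\geq m}\gamma_i(U)^{p^h}$ and the inclusions $\gamma_i(U)\subseteq U^{p^{i-1}}$ give $D_m(U)=U^{p^j}$. Hence $m=|H_m|^{1/e}$.

In both cases $|H_m|$ tends to infinity and $[K_m:\mathbb Q]=[k':\mathbb Q]\,|H_m|$. So (5) yields the asserted inequality. Since $\theta>1/2$, condition (4) holds for suitable large $m$. $\square$

We return to arbitrary $d^+\geq2$.

**Theorem 3.4** *Assume $(*)$ and $d^+\geq2$. Suppose that $G$ is potent, or a PF-group, or of rank less than $p$. Then $G$ is finite. Moreover, $\mu_p\subseteq k$, $d^+=2$ and $d^-=1$.*

**Proof:** By $(*)$ and corollary 1.2 we have $d^-\geq1$. Let $K$ be a Galois layer with group $H=(\mathbb Z/p)^2$.

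The unramified abelian extension of $K$ with group $M_K$ is Galois over $k^+$. Let $P$ be its group over $k$. A complex conjugation acts on $P$, by $-1$ on $M_K$ and trivially on $H$. As $p$ is odd, its fixed subgroup maps isomorphically onto $H$. So $P=M_K\rtimes H$, and this group is a quotient of $G$.

Proposition 2.4 gives $I^{p-1}M_K=0$. By theorem 1.1 and proposition 2.3 we obtain $\delta=1$, $d^-=1$ and $M_K=\mathbb F_p$. By corollary 1.2 we have $d^+=2$.

Let $K'\supseteq K$ be a Galois layer with group $H'$, and let $I'$ be the augmentation ideal of $\mathbb F_p[H']$. Since $d^+=2$, the group $G(K'|K)$ is the Frattini subgroup of $H'$, and so it lies in $1+I'^2$. By theorem 1.1(i), applied to $K'|K$, the module $M_{K'}/I'^2M_{K'}$ is a quotient of $M_K=\mathbb F_p$. It follows that $I'M_{K'}=I'^2M_{K'}$, hence $I'M_{K'}=0$ and $d_{K'}^-=1$.

Thus the minus ranks of all layers are bounded, and $G^+$ is finite by theorem 3.3. For the layer $K'=kL^+(p)$ we have $d_{K'}^+=0$ and $d_{K'}^-=1$. So $G_{K'}$ is procyclic, and therefore finite. $\square$

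**Remark:** Let $S$ be a finite set of primes of $k$ which contains the archimedean ones, and suppose that no prime of $S$ is split in $k|k^+$. Theorems 3.1, 3.3 and 3.4 remain true for the maximal unramified $p$-extension in which $S$ splits completely. One defines $G^+$ and $d^+$ with the same splitting condition and uses the inequality $p^{d^+-2}\geq4\#S+2$ in theorem 3.1. Indeed, the primes above $S$ contribute nothing to $A(K)^-$, and Shafarevich's bound becomes $r\leq d+\#S\cdot[K:k]$.

For powerful groups there remains the case $d^+\leq1$. We use the following theorem of Luo ([13], theorem 1.2), which rests on work of Zhang and of Pilloni and Stroh.

> Let $p\geq5$ and let $E|\mathbb Q_p$ be finite. A continuous odd representation $G_{\mathbb Q}\to GL_2(\mathcal O_E)$ which is unramified almost everywhere and has finite image on inertia at $p$ has finite image.

**Theorem 3.5** *Assume $(*)$. If $G$ is powerful and infinite, then $d^+=1$ and the Lie algebra of $G$ is a form of $\mathfrak{sl}_2$. If $k|\mathbb Q$ is Galois and $p\geq5$, this cannot happen, so that $G$ is finite whenever it is powerful.*

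**Proof:** By theorem 3.4 we have $d^+\leq1$. Let $\sigma$ act on $G$ through a complex conjugation. For large $i$ the group $P=G^{p^i}$ is uniform, and the $p^i$-th power map induces a $\sigma$-equivariant surjection $G/G^p\to P/P^p$ ([2], theorems 3.6 and 4.2). So the Lie algebra $\mathfrak g\neq0$ of $G$ satisfies $\dim\mathfrak g^+\leq d^+\leq1$.

Since $\mathfrak g$ is perfect, we have

$$\mathfrak g^+=[\mathfrak g^-,\mathfrak g^-],\qquad\mathfrak g^-=[\mathfrak g^+,\mathfrak g^-].$$

Hence $\mathfrak g^+=\mathbb Q_ph$ with $h\neq0$, so $d^+=1$, and $\operatorname{ad}h$ is bijective on $\mathfrak g^-$. Write $[x,y]=\omega(x,y)h$ for $x,y\in\mathfrak g^-$. Then $\omega\neq0$, and the Jacobi identity gives

$$\omega(x,y)z+\omega(y,z)x+\omega(z,x)y=0\qquad(x,y,z\in\mathfrak g^-).$$

Thus $\dim\mathfrak g^-=2$. Being perfect of dimension three, $\mathfrak g$ is a form of $\mathfrak{sl}_2$.

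If $k|\mathbb Q$ is Galois, so is $L(p)|\mathbb Q$. Conjugation gives a continuous homomorphism

$$G_{\mathbb Q}\longrightarrow\operatorname{Aut}(\mathfrak g)\subseteq PGL_2(\overline{\mathbb Q}_p).$$

Its image is infinite. It is finite on all inertia groups and trivial on almost all of them, and it is non-trivial on complex conjugation.

By Tate's theorem $H^2(G_{\mathbb Q},\mathbb Q/\mathbb Z)=0$ ([16], §6), it lifts to a representation $\rho$ with values in $\mu_m\cdot SL_2(E)$, for some $m$ and some finite extension $E|\mathbb Q_p$. The kernel of the map from this group to $PGL_2(E)$ is finite. So $\rho$ is unramified almost everywhere and has finite image on inertia at $p$. It is odd, because complex conjugation maps to a non-scalar involution. For $p\geq5$ this contradicts Luo's theorem. $\square$

We finish with the limits of the method. For a pro-$p$-group $P$ with an involution, let $d(P)^\pm$ and $r(P)^\pm$ be the dimensions of the eigenspaces of $H^1(P,\mathbb F_p)$ and $H^2(P,\mathbb F_p)$. By the duality theorem of [17], $H_2(G,\mathbb Z_p)$ is an equivariant quotient of the unit group of $k$. This gives

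$$r(G)^-\leq d^-+\delta,\qquad r(G)^+\leq d^++n-1. \tag{6}$$

**Proposition 3.6** *Let $d\geq2$.*

(i) *There is a finite $p$-group $P$ with an involution such that*

$$d(P)^+=d,\qquad r(P)^-=d(P)^-=1,\qquad r(P)^+\leq d+\binom d2+p^{d-2}.$$

(ii) *For $p\geq5$ there is an infinite analytic pro-$p$-group $P$ with an involution, all of whose open subgroups have finite abelianization, such that $d(P)^+=d$ and $r(P)^-=d(P)^-=2$.*

**Proof:** If $P^{ab}$ is finite, then $r(P)^\pm=d(P)^\pm+\dim(H_2(P,\mathbb Z_p)/p)^\pm$. Let $H=(\mathbb Z/p)^d$ have the basis $h_1,\dots,h_d$. In both examples the involution acts trivially on $H$.

(i) Put $X_i=h_i-h_i^{-1}$ and $f=p+X_1-X_2^2$. Every complex character of $H$ maps $f$ to a number with positive real part. So $M=\mathbb Z_p[H]/(f)$ is finite and cohomologically trivial. Let $P=M\rtimes H$, with the involution acting on $M$ by $-1$.

As $H_1(H,M)=0$, the Hochschild-Serre spectral sequence shows that $H_2(P,\mathbb Z_p)$ is an extension of a subgroup of $\bigwedge^2H$ by a quotient of $(\bigwedge^2M)_H$. Its minus part is therefore zero.

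Let $\#$ be the automorphism of the group ring given by inversion on $H$, so that $X_i^\#=-X_i$. The map $a\otimes b\mapsto ab^\#$ identifies $(M\otimes M)_H/p$ with

$$\mathbb F_p[H]/(f,f^\#)=\mathbb F_p[X_2,\dots,X_d]/(X_2^2,X_3^p,\dots,X_d^p),$$

and it turns the interchange of the factors into $\#$. The odd part of this algebra has dimension $p^{d-2}$. This gives the bound for $r(P)^+$.

(ii) Let $B$ be the group of matrices in $SL_2(\mathbb Z_p)$ which are upper unipotent modulo $p$. Let the involution be conjugation by $\operatorname{diag}(1,-1)$. The group $B$ is minimally generated by two elementary matrices, and both are inverted by the involution. For $p\geq5$ it is torsion-free, hence an orientable Poincaré group of dimension three. So $H_2(B,\mathbb Z_p)\cong H^1(B,\mathbb Z_p)=0$.

Let $P=B\wr H$. The group $H_1(B^H,\mathbb Z_p)$ is an induced $H$-module, and $H_2(B^H,\mathbb Z_p)$ is a sum of copies of $B^{ab}\otimes B^{ab}$, on which the involution acts trivially. The spectral sequence again gives $H_2(P,\mathbb Z_p)^-=0$. $\square$

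The group in (i) satisfies (6) with $\delta=0$ as soon as $n>p^{d-2}+\binom d2$. So for $\mu_p\not\subseteq k$, the bound $4n+2$ of theorem 3.1 is best possible up to a factor $4+o(1)$ among the consequences of (6). We do not know whether such groups occur for actual CM-fields. By (ii), the inequalities (6) alone cannot exclude infinite analytic groups for any fixed $d^+\geq 2$ when $p\geq5$ and the degree is large.
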